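# Large hybrid Atlas models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the invariant distribution of Atlas-type equity markets with name- and rank-based characteristics in the limit of many stocks, without the skew-symmetry condition. Suppose that smaller stocks have larger rank-based growth rates and that the volatility profile satisfies a Hardy-type inequality, as every concave variance profile does. Then the capital distribution and the occupation times of ranks by names converge to limits given by one system of differential equations. The limiting occupation times do not depend on the rank-based volatilities. Without monotone growth rates a first-order phase transition can occur, with two capital distribution curves that each persist for an exponentially long time. We also settle the pure hybrid market conjecture of Ichiba, Papathanakos, Banner, Karatzas and Fernholz.

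## 1. Introduction

Two objects summarize the long-term structure of an equity market. The first is the *capital distribution curve*
$$\log k\mapsto\log\mu_{(k)}(t),\qquad k=1,\dots,n,$$
where $\mu_{(1)}\ge\dots\ge\mu_{(n)}$ are the ranked market weights. The second is the array of *occupation times* $\theta_{k,i}$, the proportion of time that company $i$ spends at rank $k$. Models whose coefficients depend only on rank can reproduce the observed curve, but they force $\theta_{k,i}=1/n$. To remove this defect, Ichiba, Papathanakos, Banner, Karatzas and Fernholz [12] introduced *hybrid* models, whose coefficients depend on names as well.

Their work leaves three problems open.

- The invariant distribution is known only under skew symmetry, that is, when the variances are linear in the rank and independent of the name.
- Even then $\theta_{k,i}$ is a sum over $(n-1)!$ permutations, which cannot be evaluated for a market of realistic size.
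- They conjecture that a *pure hybrid* market, in which rank matters only for the smallest stock, has a convex capital distribution curve. Observed curves are concave, so this would show that names alone cannot explain them.

Theorem 1 and its corollaries solve the first two problems for large markets with smooth, monotone rank-based growth rates. They allow name-based volatilities, correlations and a wide class of rank-based volatilities. The limiting occupation times are *universal*: they do not involve the rank-based volatilities at all.

Theorem 2 shows that monotonicity cannot be dropped. A hybrid market that satisfies the stability condition uniformly in $n$ can have two distinct capital distribution curves, and need a time exponential in $n$ to pass from one to the other.

Theorem 3 settles the conjecture. It is true for equal volatilities and false in general. For parameters in a fixed compact range it is true up to an error $O(n^{-1/100})$, uniformly over all ranks.

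### Relation to extant literature

Rank-based market models go back to Fernholz [8] and Banner, Fernholz and Karatzas [2]. Their invariant laws were studied by Pal and Pitman [20] and Chatterjee and Pal [5]. Mean-field limits were obtained by Jourdain and Malrieu [14], Shkolnikov [25], Dembo, Shkolnikov, Varadhan and Zeitouni [7], and Jourdain and Reygner [15, 16]. The closest predecessor of Theorem 1 is due to Reygner [22], who found the limit of the invariant law for a monotone drift and a constant volatility. See [23] for a survey.

In all these works the particles are exchangeable. The limit is then a scalar conservation law, whose stationary profile is unique up to translation. With names the limit is a system, and Theorem 2 shows that this uniqueness can fail. Hybrid models were pursued in [9], where the difficulty of estimating $\theta$ is identified as an obstacle to calibration.

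Using a free energy as a Lyapunov functional is classical for gradient flows [4]. Our system is not a gradient flow when the volatility depends on rank. The new point is that a suitable free energy still decreases, under a Hardy-type inequality. The uniqueness argument is a form of McCann's displacement convexity [19]. Phase transitions for mean-field diffusions go back to Dawson [6]. The transition in [5] is of another kind, and concerns the concentration of capital in the top ranks.

Section 6 views Atlas particles as Brownian motions reflected from the lowest one, as does Jettkant [13]; see also [1]. It also uses an inequality of Pledger and Proschan [21].

### Preview

Section 2 describes the model, and Section 3 gives estimates that are uniform in $n$. Section 4 treats the invariant measure, Section 5 the phase transition, and Section 6 pure hybrid markets. The Appendix contains the compactness and regularity arguments.

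### Notation

For log-capitalizations $Y_1,\dots,Y_n$, let $R_i$ be the rank of $Y_i$. Rank 1 is the largest, and ties are resolved by name. We write $Z_1\ge\dots\ge Z_n$ for the ranked values and $\Xi_k=Z_k-Z_{k+1}$ for the gaps. The *ranking* is the permutation $\mathbf p$ such that $\mathbf p(k)$ is the name at rank $k$. We put
$$\bar Y=\frac1n\sum_iY_i,\qquad X_i=Y_i-\bar Y,\qquad H_i=Y_i-Z_n,\qquad \mu_{(k)}=\frac{e^{Z_k}}{\sum_ie^{Y_i}}.$$
Positive constants $c,C$ do not depend on $n$ and may change from line to line.

## 2. Model

We consider the system
$$dY_i=(\gamma_i+g_{R_i})\,dt+\sqrt{a_i}\,\sigma_{R_i}\,dW_i,\qquad i=1,\dots,n. \tag{2.1}$$
Here $a_i,\sigma_k>0$, and the $W_i$ are standard Brownian motions with a constant, nondegenerate correlation matrix. The system has a weak solution, unique in law [3]. We call $u_i=(\gamma_i,a_i)$ the *type* of stock $i$.

System (2.1) contains the model of [12] when that model has no name-based volatility matrix, and also when its rank-based volatility is constant. When both effects are present, they are multiplied here and added in [12].

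Throughout we impose the stability condition of [12], in the quantitative form
$$\sum_kg_k+\sum_i\gamma_i=0,\qquad \lambda_{\mathbf p,\ell}:=-\sum_{k\le\ell}\big(g_k+\gamma_{\mathbf p(k)}\big)\ge\kappa\,\frac{\ell(n-\ell)}n \tag{2.2}$$
for some $\kappa>0$, all permutations $\mathbf p$ and all $\ell<n$. Sections 4 and 5 concern sequences of markets with the following properties.

**Assumption A.** The constant $\kappa$ does not depend on $n$, and the eigenvalues of the correlation matrices lie in a fixed compact subset of $(0,\infty)$. The types lie in a fixed compact set $U\subset\mathbb R\times(0,\infty)$, and $n^{-1}\sum_i\delta_{u_i}$ converges weakly to a measure $m$. There are $g,\sigma\in C^\infty[0,1]$ with $\sigma>0$ such that
$$\max_k\big(|g_k-g(k/n)|+|\sigma_k-\sigma(k/n)|\big)\to0 .$$

**Assumption H.** For every nonzero $\varphi\in H^1_0(0,1)$,
$$\int_0^1(\varphi')^2\,dr>\int_0^1(\sigma'/\sigma)^2\varphi^2\,dr. \tag{2.3}$$

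With $\varphi=\sigma\zeta$, the difference of the two sides of (2.3) equals
$$\int_0^1\sigma^2(\zeta')^2\,dr-\frac12\int_0^1(\sigma^2)''\zeta^2\,dr.$$
So Assumption H holds whenever $\sigma^2$ is concave, which is the condition that excludes triple collisions [24]. By Wirtinger's inequality it also holds whenever $\sup|\sigma'/\sigma|<\pi$. We do not know whether it can be removed from Theorem 1.

Under Assumption A, condition (2.2) gives $\int\gamma\,dm+\int_0^1g=0$. Taking $\ell=1$ and $\ell=n-1$ also gives
$$g(0)+\gamma\le-\kappa,\qquad g(1)+\gamma\ge\kappa \tag{2.4}$$
for every limit $(\gamma,a)$ of types.

## 3. Ergodicity

Let $\mathcal L$ be the generator of $X$. It is nondegenerate on the hyperplane $\sum_ix_i=0$. The Lyapunov inequality (3.1) below shows, as in [12, Theorem 1], that $X$ has a unique invariant law and obeys the ergodic theorem. From now on $X$ is stationary and is defined for all $t\in\mathbb R$. In particular, $\theta_{k,i}=\mathbb P(R_i=k)$.

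**Lemma 1.**

(i) *For every $q\ge1$ we have $\mathbb E\,n^{-1}\sum_i|X_i|^q\le C$. The constant depends only on $q$, $\kappa$ and an upper bound for the variances.*

(ii) *If $\lambda_{\mathbf p,\ell}\ge\kappa\ell$ for all $\mathbf p$ and $\ell<n$, the same bound holds with $H_i$ in place of $X_i$.*

(iii) *Under Assumption A, $\mathbb P(|X_i-X_j|\le\varepsilon)\le C\varepsilon$ for $i\ne j$.*

*Proof.* It suffices to treat odd integers $q$. Summation by parts gives
$$\sum_iX_i^q(\gamma_i+g_{R_i})=-\sum_{\ell<n}\lambda_{\mathbf p,\ell}\big(X_{\mathbf p(\ell)}^q-X_{\mathbf p(\ell+1)}^q\big)\le-\frac\kappa n\sum_{i<j}|X_i^q-X_j^q|.$$
We have $|x^q-y^q|\ge2^{1-q}|x-y|^q$. Since $\sum_jX_j=0$, Jensen's inequality gives $n^{-1}\sum_j|X_i-X_j|^q\ge|X_i|^q$. Therefore
$$\mathcal L\Big(\frac1n\sum_iX_i^{q+1}\Big)\le-\frac cn\sum_i|X_i|^q+\frac Cn\sum_i|X_i|^{q-1}\le C'-\frac c{2n}\sum_i|X_i|^q. \tag{3.1}$$
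Itô's formula, localization and the ergodic theorem now give (i).

Under the hypothesis of (ii), the first sum in the proof is at most $-\kappa\sum_i(X_i^q-\min_jX_j^q)\le-c\sum_iH_i^q$. Also $|X_i|\le H_i+n^{-1}\sum_jH_j$, so the same argument applies.

For (iii), choose a convex $\phi$ with $\phi''\ge\mathbf 1_{[-\varepsilon,\varepsilon]}$ and $|\phi'|\le2\varepsilon$. The process $X_i-X_j$ has bounded drift and a variance rate bounded below. The claim follows from $\mathbb E\,\mathcal L\phi(X_i-X_j)=0$. ∎

We shall use the following case of [12, Theorem 2]. Suppose that the $W_i$ are independent and all variances $a_i\sigma_k^2$ equal $v$. Then the ranking has the law
$$\mathbb P(\mathbf p)\propto\prod_{k<n}\lambda_{\mathbf p,k}^{-1}, \tag{3.2}$$
and, given $\mathbf p$, the gaps $\Xi_k$ are independent and exponential with rates $2\lambda_{\mathbf p,k}/v$.

## 4. Invariant measure

### 4.1. Equilibria

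Put $A=\sigma^2/2$ and write $u=(\gamma,a)$. Consider a probability measure $\nu=m(du)\,p_u(x)\,dx$ on $U\times\mathbb R$, in which $x$ is integrable and has mean zero. Let $F(x)=\nu(U\times(x,\infty))$. We call $\nu$ an *equilibrium* if, for $m$-almost every $u$, the function $A(F)p_u$ is $C^1$ and
$$a\,\big(A(F)p_u\big)'=(\gamma+g(F))\,p_u. \tag{4.1}$$

Introduce the variable $s=\int_0^xdy/A(F(y))$. Then $q_u(s)=A(F(x))p_u(x)$ is a probability density in $s$, and (4.1) becomes
$$a\,q_u'=(\gamma+g(\Phi))\,q_u,\qquad\Phi(s)=\int_U\int_s^\infty q_u(s')\,ds'\,m(du). \tag{4.2}$$
The change of variable is inverted by $dx=A(\Phi(s))\,ds$. Equilibria therefore correspond to solutions of (4.2) with finite first moment, taken up to translation. Note that *system (4.2) does not contain $\sigma$.*

Let $\nu^n=n^{-1}\sum_i\delta_{(u_i,X_i(0))}$ be the empirical measure of the stationary market.

**Theorem 1.** *Let Assumptions A and H hold.*

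(i) *The laws of $\nu^n$ are tight, and every limit law is carried by the set of equilibria. In particular, an equilibrium exists.*

(ii) *If $g$ is nondecreasing, there is exactly one equilibrium $\nu^*$, and $\nu^n\to\nu^*$ weakly in probability.*

The proof starts from the following description of the limiting dynamics, which is established in the Appendix.

**Lemma 2.** *Under Assumption A, every subsequence of $(\nu^n)$ has a further subsequence that converges in law to $\nu_0$, where $(\nu_t)_{t\in\mathbb R}$ is a stationary measure-valued process with the following almost sure properties.*

*We have $\nu_t=m(du)\,p_u(t,x)\,dx$, and $\nu_0$ has mean zero. For $m$-almost every $u$, the density $p_u$ is smooth and positive. With $F(t,x)=\nu_t(U\times(x,\infty))$, it satisfies*
$$\partial_tp_u=-\partial_xj_u,\qquad j_u:=(\gamma+g(F))p_u-a\,\partial_x\big(A(F)p_u\big). \tag{4.3}$$
*For $0\le t\le1$,*
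$$p_u+|\partial_xp_u|+|\partial_x^2p_u|+|\partial_tp_u|+\frac{|\partial_xp_u|^2}{p_u}\le C\varpi_u(x), \tag{4.4}$$
*where $\varpi_u(x)=\int e^{-|x-y|}p_u(-2,y)\,dy$ satisfies $\iint(1+|x|)\varpi_u\,dx\,dm<\infty$.*

*Proof of Theorem 1(i).* Fix a sample point as in Lemma 2. In this proof $A$, $A'$ and $g$ are evaluated at $F(t,x)$. Put
$$f=\int p_u\,dm,\qquad J=\int j_u\,dm,$$
so that $\partial_xF=-f$ and $\partial_tF=J$. Define
$$\lambda(t,x)=\int_{-\infty}^x\!\int(\gamma+g)p_u\,dm\,dy,\qquad\eta=\lambda-A\int a\,p_u\,dm.$$
Because $\int\gamma\,dm+\int_0^1g=0$, we also have
$$\lambda=-\int_0^Fg(r)\,dr-\int\gamma\int_x^\infty p_u\,dy\,dm.$$
Hence $|\lambda|\le C\min(F,1-F)$, and
$$\partial_t\lambda=-\int(\gamma+g)j_u\,dm,\qquad\partial_x\eta=J,\qquad\eta(t,\pm\infty)=0. \tag{4.5}$$

Consider the free energy
$$\mathcal E(t)=\iint a\,p_u\log(Ap_u)\,dm\,dx+\int\frac\lambda A\,dx. \tag{4.6}$$
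It is a measurable function of $\nu_t$, and it is finite on $[0,1]$ by (4.4). The same bound gives $j_u^2/p_u\le C\varpi_u$, and it justifies the differentiations and integrations by parts below. For the term $p_u\log p_u$, first use $p_u\log(p_u+\delta)$. After integration by parts the integrand is dominated by $2|j_u\,\partial_xp_u|/p_u\le C\varpi_u$, so we may let $\delta\downarrow0$.

By (4.3) we have $a\,\partial_x\log(Ap_u)=(\gamma+g)/A-j_u/(Ap_u)$. The derivative of the first term of (4.6) is therefore
$$\iint\Big[\frac{(\gamma+g)j_u}A-\frac{j_u^2}{Ap_u}\Big]dm\,dx+\iint a\,p_u\frac{A'}AJ\,dm\,dx.$$
By (4.5), the derivative of the second term is
$$-\iint\frac{(\gamma+g)j_u}A\,dm\,dx-\int\lambda\frac{A'}{A^2}J\,dx.$$
We add these and use
$$\int\frac{j_u^2}{p_u}\,dm=\frac{J^2}f+\int\frac{(j_u-p_uJ/f)^2}{p_u}\,dm.$$
The result is
$$-\mathcal E'(t)=\iint\frac{(j_u-p_uJ/f)^2}{Ap_u}\,dm\,dx+\int\Big[\frac{J^2}{Af}+\frac{A'}{A^2}\eta J\Big]dx. \tag{4.7}$$

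In the last integral take $r=F(t,x)$ as the variable. Then $|dr|=f\,dx$ and $d\eta/dr=-J/f$. Since $\int J^2/f\,dx<\infty$, we have $\eta\in H_0^1(0,1)$. With $\varphi=\eta/\sigma$, the integral equals
$$\int_0^1\eta'\Big(\frac\eta A\Big)'dr=2\int_0^1\Big[(\varphi')^2-\Big(\frac{\sigma'}\sigma\Big)^2\varphi^2\Big]dr.$$
By Assumption H this is nonnegative, and it vanishes only if $\eta\equiv0$.

Thus $\mathcal E(1)\le\mathcal E(0)$. By stationarity these two random variables have the same law, so they are equal almost surely. Both terms of (4.7) then vanish for almost every $t\in[0,1]$. The second gives $J=0$, and the first then gives $j_u=0$ almost everywhere. By continuity, $j_u(0,\cdot)\equiv0$ for $m$-almost every $u$. This is (4.1). ∎

*Proof of Theorem 1(ii).* By part (i), it is enough to show that two solutions $q,\hat q$ of (4.2) with finite first moments differ by a translation.

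Let $\xi_u(v)$, $0<v<1$, be the quantile function of $q_u$, and put $h_u=q_u\circ\xi_u$. Define $\hat\xi_u$ and $\hat h_u$ likewise. Then
$$\xi_u'=1/h_u,\qquad a\,h_u'=\gamma+g(\Phi(\xi_u)).$$
An integrable function with bounded logarithmic derivative vanishes at infinity, so $h_u(v)\le C\min(v,1-v)$. As $\xi_u$ and $\hat\xi_u$ are monotone and integrable, $(\xi_u-\hat\xi_u)(h_u-\hat h_u)$ vanishes at both endpoints. Integration by parts gives
$$a\int_0^1\frac{(h_u-\hat h_u)^2}{h_u\hat h_u}\,dv=\int_0^1(\xi_u-\hat\xi_u)\big[g(\Phi(\xi_u))-g(\hat\Phi(\hat\xi_u))\big]dv. \tag{4.8}$$

Under $m(du)\,dv$, both $\varrho=\Phi(\xi)$ and $\hat\varrho=\hat\Phi(\hat\xi)$ are uniform on $(0,1)$. Moreover $\xi$ is a decreasing function of $\varrho$, while $g$ is nondecreasing. The rearrangement inequality gives $\mathbb E[\xi g(\varrho)]\le\mathbb E[\xi g(\hat\varrho)]$, and in the same way $\mathbb E[\hat\xi g(\hat\varrho)]\le\mathbb E[\hat\xi g(\varrho)]$. So the $m$-integral of the right side of (4.8) is at most zero.

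Hence $h_u=\hat h_u$ for almost every $u$. For these $u$ we have $\xi_u=\hat\xi_u+c(u)$ with a constant $c(u)$, and
$$g(\Phi(s+c(u)))=g(\hat\Phi(s))\qquad\text{for all }s.$$
If $c(u)$ took two different values, $g\circ\Phi$ would be periodic. This is impossible, because its limits $g(0)$ and $g(1)$ differ by (2.4). ∎

### 4.2. Average occupation times

In the rest of this section $g$ is nondecreasing, and $q,\Phi,F$ refer to $\nu^*$. Let $V$ be a primitive of $g\circ\Phi$, and let $s(r)=\Phi^{-1}(r)$. For every $u$ that satisfies (2.4), put
$$q_u(s)=\frac{e^{(\gamma s+V(s))/a}}{\int e^{(\gamma y+V(y))/a}\,dy},\qquad\theta(u,r)=\frac{q_u(s(r))}{\int q_{u'}(s(r))\,m(du')}. \tag{4.9}$$
The first formula agrees with (4.2) for $m$-almost every $u$.

**Corollary 1.** *Under the hypotheses of Theorem 1(ii), let $i=i(n)$ be names with $u_i\to u$. Then*
$$\sum_{k\le rn}\theta_{k,i}\longrightarrow\int_0^r\theta(u,v)\,dv,\qquad0\le r\le1.$$
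*The kernel $\theta$ depends only on $m$ and $g$. It does not depend on $\sigma$ or on the correlations.*

*Proof.* We first show that the laws of $X_i$ are tight. By (2.4) there is $\varepsilon>0$ such that $\gamma_i+g_k\le-\kappa/2$ for $k\le\varepsilon n$ and large $n$. Take a convex $\phi$ with $\phi'=0$ on $(-\infty,L]$, $\phi'=1$ on $[2L,\infty)$ and $\phi''\le2/L$.

On the event $\{X_i>L,\ R_i>\varepsilon n\}$ we have $n^{-1}\sum_j|X_j|\ge\varepsilon L$. By Lemma 1 this event has probability at most $C/L$. The identity $\mathbb E\,\mathcal L\phi(X_i)=0$ then yields $\mathbb P(X_i>2L)\le C/L$. The lower tail is handled in the same way.

By Theorem 1, $R_i/n-F(X_i)\to0$ in probability. Apply $\mathbb E\,\mathcal L\phi(X_i)=0$ with $\phi'=\psi\in C_c^\infty$. Every limit law $\rho$ of $X_i$ then satisfies
$$\int\big[aA(F)\psi'+(\gamma+g(F))\psi\big]\,d\rho=0.$$
So $\rho$ solves the linear equation (4.1), and in the variable $s$ it has the density $q_u$ of (4.9). The limit law of $R_i/n$ is the image of this density under $\Phi$, which is $\theta(u,r)\,dr$. ∎

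### 4.3. Capital distribution curve

Define
$$\bar\gamma(r)=\int\gamma\,\theta(u,r)\,m(du),\qquad\bar a(r)=\int a\,\theta(u,r)\,m(du),\qquad\lambda(r)=-\int_0^r(g+\bar\gamma).$$

**Corollary 2.** *Under the hypotheses of Theorem 1(ii), for $0<r<r'<1$,*
$$\log\frac{\mu_{(\lceil rn\rceil)}}{\mu_{(\lceil r'n\rceil)}}\longrightarrow\int_r^{r'}\frac{\bar a(v)\,\sigma^2(v)}{2\lambda(v)}\,dv\qquad\text{in probability.} \tag{4.10}$$

*Proof.* Since $F$ is continuous and strictly decreasing, the left side converges to $x(r)-x(r')$, where $x=F^{-1}$. We have
$$x'(r)=A(r)s'(r),\qquad s'(r)=-\Big(\int q_u(s(r))\,dm\Big)^{-1}.$$
Integrating (4.2) over $U\times(s(r),\infty)$ gives $\bar a(r)\int q_u(s(r))\,dm=\lambda(r)$. ∎

When $m$ is a point mass, (4.10) reduces to the stationary profile of [15].

**Example 1.** Suppose that the variances do not depend on names, so that $a\equiv1$. Then (4.9) reads
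$$\theta(\gamma,r)=\phi(\gamma)\,\psi(r)\,e^{\gamma s(r)},\qquad s'(r)=\frac{2x'(r)}{\sigma^2(r)}.$$
This is the only kernel of this form that has marginals $m(d\gamma)$ and $dr$ and for which $\log\phi$ is bounded. Indeed, for two such kernels $\log(\theta/\tilde\theta)$ is a sum of bounded functions of one variable each. Hence $\iint(\theta-\tilde\theta)\log(\theta/\tilde\theta)\,dm\,dr=0$.

The occupation times are thus determined by the capital distribution curve, the rank-based variances and the distribution of the name-based growth rates. The sum over permutations is replaced by the scaling of a known kernel to a doubly stochastic one.

## 5. A phase transition

Let $n$ be a multiple of 4. Let the $W_i$ be independent, with $a_i=1$ and $\sigma_k^2=2$. Half of the names are *strong*, with $\gamma_i=1$, and the others have $\gamma_i=-1$.

Call the ranking *sorted* if at least $7/8$ of the largest $n/4$ stocks are strong. Call it *mixed* if this proportion lies in $[3/8,5/8]$. Denote the two events by $\mathcal S$ and $\mathcal M$.

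**Theorem 2.** *There are $c>0$, $\delta_0\in(0,1)$ and smooth drift profiles $g^\delta$, affine in $\delta\in[\delta_0,1]$, whose markets satisfy Assumptions A and H with a common $\kappa$ and have the following properties. For every large $n$ there is $\delta_n\in(\delta_0,1)$ such that:*

(i) *For every $\delta$ we have $\mathbb P(\mathcal S\cup\mathcal M)\ge1-e^{-cn}$. The ratio $\mathbb P(\mathcal S)/\mathbb P(\mathcal M)$ is at least $e^{cn(\delta_n-\delta)}$ for $\delta\le\delta_n$, and at most $e^{-cn(\delta-\delta_n)}$ for $\delta\ge\delta_n$.*

(ii) *At $\delta=\delta_n$ there are ranks $k<\ell$ and a number $b_n$ such that, with $D=\log(\mu_{(k)}/\mu_{(\ell)})$, each of the events*
$$\{D(t)\ge b_n+c\text{ for all }0\le t\le e^{cn}\},\qquad\{D(t)\le b_n-c\text{ for all }0\le t\le e^{cn}\}$$
*has probability tending to $1/2$.*

*If $\delta^*$ is a limit point of $(\delta_n)$, the profile $g^{\delta^*}$ has at least two equilibria.*

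*Proof. Construction.* Put $M=3000$. Choose $\varepsilon\le1/128$ with $5\varepsilon\log(8M)\le1/1000$, and put $\delta_0=e^{-1/\varepsilon}$. Let
$$I=[\tfrac14-\varepsilon,\tfrac14+\varepsilon],\qquad I'=[\tfrac14-2\varepsilon,\tfrac14+2\varepsilon].$$
Take a smooth $\chi$ with $\mathbf 1_I\le\chi\le\mathbf 1_{I'}$. With $r_k=k/n$, set
$$\Lambda(r)=(1-\chi(r))Mr(1-r)+\chi(r)(r+\delta),$$
$$g^\delta=-\Lambda',\qquad g_k=n\big[\Lambda(r_{k-1})-\Lambda(r_k)\big].$$

Let $S_k=\sum_{l\le k}\gamma_{\mathbf p(l)}$. Then $\lambda_{\mathbf p,k}=n\Lambda(r_k)-S_k$ and $|S_k|\le\min(k,n-k)\le2nr_k(1-r_k)$. So (2.2) holds with $\kappa=\delta_0$.

Put $d_k=(k-S_k)/n\ge0$. For $r_k\in I'$ we have
$$\delta+d_k\le\lambda_{\mathbf p,k}/n\le M, \tag{5.1}$$
with equality on the left when $r_k\in I$. For these $k$ we also have $|d_k-d_{n/4}|\le4\varepsilon\le1/32$. Consequently
$$d_k\le\tfrac3{32}\text{ on }\mathcal S,\qquad d_k\ge\tfrac1{32}\text{ off }\mathcal S,\qquad d_k\ge\tfrac5{32}\text{ on }\mathcal M. \tag{5.2}$$

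*The two phases.* By (3.2), the law of the ranking is the uniform law reweighted by
$$w=\prod_{k<n}w_k,\qquad w_k=\frac{nMr_k(1-r_k)}{\lambda_{\mathbf p,k}}.$$
Let $\mathcal Z(\mathcal A)$ be the mean of $w\mathbf 1_{\mathcal A}$ under the uniform law.

For $r_k\notin I'$ we have $|\log w_k|\le3/M$. There are at most $5\varepsilon n$ other indices. For them, (5.1) and (5.2) give $w_k\ge1/8$ always, and $w_k\le8M$ if $\mathbf p\notin\mathcal S$ or $\delta=1$. Hence
$$|\log w|\le n/500\qquad\text{if }\mathbf p\notin\mathcal S\text{ or }\delta=1.$$

By Hoeffding's inequality for sampling without replacement [11], $\mathcal M^c=\{|S_{n/4}|>n/16\}$ has uniform probability at most $2e^{-n/128}$. Thus
$$\tfrac12e^{-n/500}\le\mathcal Z(\mathcal M)\le e^{n/500},\qquad\mathcal Z\big((\mathcal S\cup\mathcal M)^c\big)\le2e^{-n/128+n/500}.$$
This proves the first claim of (i). The same estimate shows that $\mathcal Z(\mathcal S)<\mathcal Z(\mathcal M)$ at $\delta=1$.

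Now let $\delta=\delta_0$. The rankings that put all strong names in the top half have uniform probability at least $2^{-n}$. For them $w_k\ge1/\delta_0$ at each of the at least $\varepsilon n$ indices with $r_k\in I$. So
$$\mathcal Z(\mathcal S)\ge2^{-n}e^{n}e^{-n/500}>\mathcal Z(\mathcal M).$$

Finally, $-\partial_\delta\log w=\sum_k\chi(r_k)\,n/\lambda_{\mathbf p,k}$. By (5.1) and (5.2), its value at any sorted ranking exceeds its value at any mixed ranking by at least $\varepsilon n/(16M^2)$. Therefore
$$\partial_\delta\log\frac{\mathcal Z(\mathcal S)}{\mathcal Z(\mathcal M)}\le-cn.$$
Let $\delta_n$ be the point where this ratio equals one. This proves (i).

*Persistence.* Take $\delta=\delta_n$ and $D=\sum_{r_k\in I}\Xi_k$. Given the ranking, the summands are independent exponential variables with means $1/(n(\delta+d_k))\le1/(n\delta_0)$. By (5.2) there are $b_n$ and a constant $c_0>0$ such that the conditional mean of $D$ is at least $b_n+4c_0$ on $\mathcal S$, and at most $b_n-4c_0$ on $\mathcal M$.

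Bernstein's inequality and (i) show that each of the events $\{D\ge b_n+3c_0\}$ and $\{D\le b_n-3c_0\}$ has probability $\frac12+O(e^{-c_1n})$.

The coefficients of (2.1) are bounded, and order statistics are 1-Lipschitz in the maximum norm. So $D$ oscillates by more than $c_0$ during a given interval of length $1/n$ with probability at most $Cne^{-c_1n}$, after decreasing $c_1$ if necessary. A union bound over the times $j/n\le e^{cn}+1$, with $c<\min(c_0,c_1)$, proves (ii).

Along a subsequence with $\delta_n\to\delta^*$, Assumption A holds with $g=g^{\delta^*}$. If this profile had only one equilibrium, Theorem 1(i) would make $D(0)$ converge in probability to a constant. That contradicts (ii). ∎

## 6. Pure hybrid markets

A *pure hybrid market* [12, Example 7] is the system
$$dY_i=\big(-\beta_i+g_n\mathbf 1_{\{R_i=n\}}\big)dt+\sqrt{a_i}\,dW_i,\qquad\beta_i>0,\quad g_n=\sum_i\beta_i, \tag{6.1}$$
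with independent $W_i$. Here $\lambda_{\mathbf p,\ell}=\sum_{k\le\ell}\beta_{\mathbf p(k)}$, so both (i) and (ii) of Lemma 1 apply.

As in [12], convexity refers to the *expected* capital distribution curve, which interpolates the points $(\log k,\mathbb E\log\mu_{(k)})$ linearly. Its slopes are $-\mathbb E\Xi_k/\log(1+1/k)$.

**Theorem 3.**

(i) *If $a_1=\dots=a_n$, the expected curve is strictly convex, for every $n\ge3$ and all $\beta_i$.*

(ii) *Suppose all $\beta_i,a_i\in[1/K,K]$. The stationary market can be coupled with independent exponential variables $\zeta_i$, of rates $\alpha_i=2\beta_i/a_i$, so that*
$$\mathbb E\max_i|H_i-\zeta_i|\le C_Kn^{-1/100}. \tag{6.2}$$
*Consequently the expected curve lies within $2C_Kn^{-1/100}$ of a strictly convex curve, at every rank.*

(iii) *For $n=3$, $\beta=(1,1,2)$ and $a=(\varepsilon^2,\varepsilon^2,1)$ with $\varepsilon$ small, the expected curve is strictly concave.*

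The next lemma follows from [21]. We include a short proof.

**Lemma 3.** *Let $\zeta_{(1)}\ge\dots\ge\zeta_{(n)}$ be the order statistics of independent exponential variables with rates $\alpha_i$. Then $\mathbb E\zeta_{(k)}$ is a strictly convex function of $\log k$.*

*Proof.* Let $s_k$ be the total rate of the $k$ largest variables. By lack of memory,
$$e_k:=\mathbb E[\zeta_{(k)}-\zeta_{(k+1)}]=\mathbb E[1/s_k].$$
Given the names of the $k+1$ largest variables, the smallest of them is $j$ with probability $x_j=\alpha_j/s_{k+1}$. The conditional mean of $1/s_k$ is therefore
$$\frac1{s_{k+1}}\sum_j\frac{x_j}{1-x_j}\ge\frac{k+1}{k\,s_{k+1}},$$
by Jensen's inequality. Thus $ke_k$ is nonincreasing. Since $k\log(1+1/k)$ is strictly increasing, the slopes $-e_k/\log(1+1/k)$ are strictly increasing. ∎

*Proof of Theorem 3(i).* Independent exponential variables with rates $\alpha_i=2\beta_i/a_1$ have ranking $\mathbf p$ with probability proportional to $\prod_{k<n}s_k^{-1}$. Given the ranking, their spacings are independent and exponential with rates $s_k$. This is the law (3.2) of the gaps, so Lemma 3 applies. ∎

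*Proof of Theorem 3(ii).* We may assume that $n$ is large. The idea is that each stock is reflected from the common barrier $Z_n$. A moving barrier would raise the mean of the $H_i$, and an exact identity leaves no room for this.

*Step 1: the coupling.* Take the stationary market on the whole time axis. For $v\ge0$ put
$$B_i(v)=-\beta_iv+\sqrt{a_i}\,\big(W_i(0)-W_i(-v)\big),\qquad w(v)=Z_n(-v)-Z_n(0).$$
Let $\zeta_i=\max_vB_i(v)$, attained at $v=\tau_i$. The pairs $(\zeta_i,\tau_i)$ are independent, with the classical density
$$\alpha_i\,\frac z{\sqrt{2\pi a_iv^3}}\exp\Big(-\frac{(z+\beta_iv)^2}{2a_iv}\Big),\qquad z,v>0. \tag{6.3}$$
In particular $\zeta_i$ is exponential with rate $\alpha_i$.

Stock $i$ is pushed only upward, and only when it is the lowest. Hence, with $H_i=H_i(0)$,
$$H_i\ge B_i(v)+w(v)\qquad\text{for all }v\ge0, \tag{6.4}$$
with equality when $-v$ is the last time before $0$ at which $Y_i=Z_n$.

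We have $Z_n=\bar Y-n^{-1}\sum_iH_i$, and $\bar Y$ is a driftless Brownian motion of variance $O(1/n)$. By stationarity and Lemma 1(ii),
$$\mathbb Ew(v)=0,\qquad\|w(v)\|_q\le C_q\qquad(v\le n,\ q\ge1). \tag{6.5}$$

Put $T=\lceil n^{1/1000}\rceil+2$. If stock $i$ is never the lowest during $[-T,0]$, then $H_i(-T)+B_i(T)+w(T)\ge0$. Since $\mathbb EB_i(T)\le-T/K$, the moment bounds show that this has probability at most $C_qnT^{-q/2}$ for every $q$. Also $\mathbb P(\tau_i>T)\le Ce^{-cT}$.

Thus, outside an event of probability $O(n^{-10})$, all $i$ satisfy
$$H_i=\max_{[0,T]}(B_i+w),\qquad\zeta_i=\max_{[0,T]}B_i.$$
The exceptional event is negligible by the Cauchy–Schwarz inequality. It therefore suffices to prove
$$\mathbb E\max_{[0,T]}|w|\le Cn^{-1/100}. \tag{6.6}$$

*Step 2: inequality (6.4) is nearly an equality at $v=\tau_i$.* The identity $\mathbb E\,\mathcal L\sum_iX_i^2=0$ reads
$$\sum_i\beta_i\mathbb EH_i=\Big(1-\frac1n\Big)\sum_i\frac{a_i}2\le\sum_i\beta_i\mathbb E\zeta_i. \tag{6.7}$$
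Let $\omega(h)$ be the largest oscillation of any $B_i$ over any subinterval of $[0,T]$ of length $h$. Gaussian tail bounds give $\mathbb E\omega(h)\le C\sqrt{h\log n}$ for $1/n\le h\le1$.

Choose a negative power of two $h$ with $\frac12n^{-1/2}<h\le n^{-1/2}$. Call the multiples of $h$ in $[0,T]$ *grid points*. Put
$$\bar\tau_i=\min\big(T,\,h\lceil\tau_i/h\rceil\big),\qquad\rho_i=H_i-B_i(\bar\tau_i)-w(\bar\tau_i).$$
By (6.4), $\rho_i\ge0$.

For a grid point $v$ let $N_v=\sum_i\beta_i\mathbf 1_{\{\bar\tau_i=v\}}$. By independence, $\sum_v\operatorname{Var}N_v\le K^2n$. Using (6.5) and the Cauchy–Schwarz inequality, we obtain
$$\Big|\mathbb E\sum_i\beta_iw(\bar\tau_i)\Big|=\Big|\sum_v\operatorname{Cov}\big(w(v),N_v\big)\Big|\le C\sqrt{nT/h}.$$
Also $\mathbb E[\zeta_i-B_i(\bar\tau_i)]\le C\sqrt{h\log n}$. Together with (6.7), these estimates give
$$\frac1n\sum_i\mathbb E\rho_i\le Cb^5,\qquad\text{where }b:=(n^{-1/4}T^{1/2})^{1/5}. \tag{6.8}$$

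*Step 3: the barrier has small increments.* Let $v\in(1,2]$ be a grid point. By (6.3), the number of $i$ with $\bar\tau_i=v$ and $\zeta_i\le b$ has mean at least $cnhb^2\ge c'n^{2/5}$. By Chernoff's bound, outside an event of probability $O(n^{-10})$ all these numbers are at least $cnhb^2/2$.

Since $H_i\ge0$, each such $i$ has $\rho_i\ge-b-w(v)$. This is at least $b$ when $w(v)\le-2b$. Hence (6.8) yields
$$h\sum_{v\in(1,2]}\mathbb P\big(w(v)\le-2b\big)\le Cb^2.$$

Put $d(v)=\mathbb E|w(v)|$. By (6.5),
$$d(v)=2\,\mathbb Ew(v)^-\le4b+C\,\mathbb P\big(w(v)\le-2b\big)^{1/2}.$$
Therefore $h\sum_{v\in(1,2]}d(v)\le Cb$.

The process $Z_n$ has stationary increments, so $d(v)\le d(v')+d(v'+v)$. Averaging over grid points $v'\in(1,\frac32]$ gives $d(v)\le Cb$ for grid points $v\le\frac12$. By subadditivity, $d(v)\le CTb$ at every grid point.

*Step 4: the maximum.* Since all pushes are upward, $w(v)\ge w(v')-\omega(h')$ whenever $v\le v'\le v+h'$. So if $v$ lies between consecutive multiples $v_1<v_2$ of $h'$, then
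$$w(v_2)-\omega(h')\le w(v)\le w(v_1)+\omega(h').$$
Take for $h'$ a negative power of two of order $n^{-1/30}$. Its multiples are grid points, and so
$$\mathbb E\max_{[0,T]}|w|\le\frac{CT^2b}{h'}+C\sqrt{h'\log n}\le Cn^{-1/100}.$$
This proves (6.6), and hence (6.2).

Finally, $\log\mu_{(k)}$ differs from $\zeta_{(k)}-\log\sum_je^{\zeta_j}$ by at most $2\max_i|H_i-\zeta_i|$. Lemma 3 completes the proof. ∎

*Proof of Theorem 3(iii).* Put
$$P=Y_3-\tfrac12(Y_1+Y_2),\qquad Q=Y_1-Y_2,\qquad N=\{R_3\ne3\}.$$
The process $P$ has drift $3-6\cdot\mathbf 1_N$ and variance rate $s^2=1+\varepsilon^2/2$. The process $Q$ has drift $-4\operatorname{sgn}(Q)\mathbf 1_N$ and variance rate $2\varepsilon^2$. Their covariation is zero. By Lemma 1, all their moments are bounded uniformly in $\varepsilon\le1$.

Apply $\mathbb E\,\mathcal L\phi=0$ to $\phi=P$, $Q^2$ and $PQ^2$. This gives
$$\mathbb P(N)=\tfrac12,\qquad\mathbb E\big[|Q|\mathbf 1_N\big]=\tfrac14\varepsilon^2,$$
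$$3\,\mathbb EQ^2=\mathbb E\big[(6Q^2+8P|Q|)\mathbf 1_N\big]-2\varepsilon^2\,\mathbb EP.$$
By the Cauchy–Schwarz inequality, the last two identities imply $\mathbb EQ^2\le C\varepsilon$.

Next, $\{P>0\}\subset N$, and $N^c\subset\{P<0\}$ up to a null set. The test functions $(P^+)^2$ and $(P^-)^2$ give
$$3\,\mathbb EP^+=\tfrac12s^2\,\mathbb P(P>0)\le\tfrac14s^2,\qquad3\,\mathbb EP^-\ge\tfrac12s^2\,\mathbb P(P<0)\ge\tfrac14s^2.$$
In every configuration $\Xi_1\le P^++|Q|$ and $\Xi_2\ge P^--|Q|/2$. Thus, as $\varepsilon\downarrow0$,
$$\mathbb E\Xi_1\le\tfrac1{12}+o(1),\qquad\mathbb E\Xi_2\ge\tfrac1{12}-o(1).$$
Since $\log2>\log\frac32$, the second slope is strictly smaller than the first when $\varepsilon$ is small. ∎

The conjecture therefore needs a restriction on the volatilities. Its intended consequence does hold: by (ii), a large market with comparable name-based parameters cannot produce a curve that stays a fixed distance away from all convex curves.

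## Appendix: Proof of Lemma 2

### A.1. Compactness and the limit equation

Let $\mathsf M^n=n^{-1}\sum_i\delta_{(u_i,X_i(\cdot))}$, a random probability measure on $U\times C(\mathbb R)$. Its mean measures are tight, by Lemma 1 and the boundedness of the coefficients. Hence the laws of $\mathsf M^n$ are tight [26, Proposition I.2.2].

Let $\mathsf M$ be a subsequential limit in law, and let $\nu_t$ be its marginal at time $t$. The law of $\mathsf M$ is invariant under time shifts, and the first marginal of $\mathsf M$ is $m$. Disintegrating $\mathsf M$ gives $\nu_t=m(du)\,\nu_t^u(dx)$, with $t\mapsto\nu_t^u$ weakly continuous. By Lemma 1(i), $\mathbb E\int x^2\,d\nu_t\le C$, and $\nu_0$ has mean zero almost surely.

Lemma 1(iii) and the portmanteau theorem give
$$\mathbb E(\nu_t\otimes\nu_t)(|x-y|<\varepsilon)\le C\varepsilon.$$
Convolve the $x$-marginal of $\nu_t$ with the uniform density on an interval of length $\varepsilon$. The squared $L^2$ norm of the result has mean at most $C$. By Fatou's lemma and weak compactness in $L^2$, this marginal has a density $f(t,\cdot)$ with
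$$\mathbb E\int f(t,x)^2\,dx\le C. \tag{A.1}$$

For $\chi\in C(U)$, $\phi\in C_b^2(\mathbb R)$ and $s<t$, define
$$\Delta(\mathsf M)=\int\chi\phi\,d\nu_t-\int\chi\phi\,d\nu_s-\int_s^t\!\!\int\chi\big[aA(F)\phi''+(\gamma+g(F))\phi'\big]\,d\nu_v\,dv.$$
Itô's formula shows that $\Delta(\mathsf M^n)\to0$ in $L^2$. Indeed, the martingale part has variance $O(1/n)$, and the variance rate of $X_i$ is $a_i\sigma_{R_i}^2+O(n^{-1/2})$. Also, for almost every time, $R_i/n$ differs by $1/n$ from the empirical tail function evaluated at $X_i$.

The functional $\Delta$ is continuous at every measure whose $x$-marginals have no atoms for almost all times. By (A.1), $\Delta(\mathsf M)=0$ almost surely. Using countably many $\chi,\phi,s,t$, we conclude that almost surely, for $m$-almost every $u$,
$$\partial_t\nu^u=\partial_x^2\big(aA(F)\nu^u\big)-\partial_x\big((\gamma+g(F))\nu^u\big) \tag{A.2}$$
holds weakly against test functions in $C_b^2$.

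### A.2. Regularity

We use three standard facts about uniformly parabolic equations with bounded coefficients.

1. Bounded weak solutions of divergence-form equations, with locally square-integrable gradient, satisfy interior Hölder estimates [17, Theorem III.10.1].
2. If the coefficients are Hölder continuous, the backward operator in nondivergence form has a fundamental solution with a Gaussian upper bound. It produces classical solutions of the terminal value problem, with bounded derivatives when the data are in $C_c^\infty$ [10, Chapter 1; 17, Chapter IV].
3. Interior Schauder estimates hold for equations in divergence and in nondivergence form [18, Chapter IV].

Let $\bar a(t,x)$ and $\bar\gamma(t,x)$ be the conditional means of $a$ and $\gamma$ given $x$ under $\nu_t$. Integrating (A.2) over $U\times(x,\infty)$ gives
$$\partial_tF=\partial_x\big(\bar aA(F)\,\partial_xF\big)-(\bar\gamma+g(F))\,\partial_xF.$$
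By (A.1) and the first fact, $F$ is uniformly Hölder continuous on $\mathbb R^2$.

Now test (A.2) against the solutions provided by the second fact. This represents $\nu_t^u$ as the integral of the fundamental solution against $\nu_s^u$, for any $s<t$. So $\nu^u_t$ has a density $p_u(t,\cdot)$, and
$$p_u(t,x)\le C\int e^{-|x-y|}\,\nu_s^u(dy),\qquad1\le t-s\le3, \tag{A.3}$$
with $C$ independent of $u$.

The tail function $F_u(t,x)=\int_x^\infty p_u(t,y)\,dy$ is a weak solution of
$$\partial_tF_u=\partial_x\big(aA(F)\,\partial_xF_u\big)-(\gamma+g(F))\,\partial_xF_u.$$
By the third fact, $\partial_xF_u$ is bounded and Hölder continuous, uniformly in $u$. Since $F=\int F_u\,dm$, the coefficients gain one derivative. Iterating, we find that all derivatives of $F_u$ and $F$ are bounded, uniformly in $u$.

Thus $p_u$ solves a linear parabolic equation with smooth bounded coefficients. It is positive by the strong maximum principle. Interior estimates, together with (A.3) for $s=-2$, bound the first four terms of (4.4). Here we use that $\varpi_u(y)\le e\,\varpi_u(x)$ for $|x-y|\le1$.

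For the last term, Taylor's formula gives
$$0\le p_u+h\,\partial_xp_u+C\varpi_uh^2\qquad\text{for }|h|\le1,$$
where we may take $C$ so large that $p_u\le C\varpi_u$. Choose $h$ with sign opposite to that of $\partial_xp_u$ and with $h^2=p_u/(C\varpi_u)$. This yields $|\partial_xp_u|^2\le4C\varpi_up_u$.

Finally, $\iint(1+|x|)\varpi_u\,dx\,dm<\infty$ because $\nu_{-2}$ has a finite first moment almost surely. ∎
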